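# The successive minima of the Petersson norm, up to polynomial factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinburg–Guignard–Soulé and Purohit proved that the successive minima of the lattices of integral cusp forms of weight $12k$ have a limiting distribution. We prove an asymptotic formula for every individual minimum, at every level, up to a factor $k^{O(1)}$. The formula involves a single concave function on $(0,1]$, independent of the level. We compute this function on $(0,3/\pi]$ and show that the threshold $3/\pi$ is sharp. We also prove that a limiting distribution exists for logarithmically singular metrics on big line bundles in every dimension, answering a question of Purohit.

## 1. Introduction

### 1.1 Setting

We use the lattices of [P]. Let $\Gamma\subseteq\Gamma(1)=\mathrm{PSL}_2(\mathbb Z)$ have finite index. Fix a model $X(\Gamma)\to\mathbb P^1_E$ of the $j$-map over a number field $E$. Let $\mathcal K$ be its function field, and put $\delta=[\mathcal K:\mathbb Q(j)]$.

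The integral modular forms of weight $12k$ are the sections of the pullback of $\mathcal O(k)$ to the normalization of $\mathbb P^1_{\mathbb Z}$ in $\mathcal K$, or to any desingularization of it. Concretely, they are the forms $u\Delta^k$ with $u\in\mathcal K$ integral over $\mathbb Z[j]$ and $u/j^k$ integral over $\mathbb Z[1/j]$. Let $\mathscr S_k$ be the sublattice of cusp forms, and $d_k$ its rank. *Level one* means $\Gamma=\Gamma(1)$ and $E=\mathbb Q$. In that case we write $\mathscr S_k(1)$, and $d_k=k$.

On $X(\Gamma)\otimes_{\mathbb Q}\mathbb C=\bigsqcup_{\sigma:E\to\mathbb C}X(\Gamma_\sigma)$ put
$$|f|_{\rm Pet}=|f(\tau)|(4\pi y)^{6k},\qquad \|f\|_2^2=\frac1\delta\int|f|^2_{\rm Pet}\,d\mu_{\rm hyp},\qquad \|f\|_\infty=\sup|f|_{\rm Pet},$$
where $y=\operatorname{Im}\tau$. Let $\mu_{k,1}\le\dots\le\mu_{k,d_k}$ be the successive minima of $(\mathscr S_k,\|\cdot\|_2)$, and set
$$\lambda_{k,i}=-\log\mu_{k,i},\qquad \nu_k=\frac1{d_k}\sum_i\delta_{\lambda_{k,i}/k}.$$

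### 1.2 Previous results

- In level one, Chinburg, Guignard and Soulé [CGS, Theorem 3.2.2] proved that $\nu_k$ converges weakly. They showed that the support of the limit is unbounded below and bounded above by $-2.626\ldots$.
- Purohit [P, Theorem 1.1] proved weak convergence for every $\Gamma$, to a measure with support bounded above and unbounded below. His Theorem 1.2 shows that this measure dominates $1/\delta$ times the level-one measure. His Remark 1.5 asks whether convergence holds for general logarithmically singular metrics.
- Chen [Ch] and Boucksom–Chen [BC] proved general limit theorems for continuous metrics and for multiplicative filtrations. For singular metrics, Berman–Freixas [BF] proved a Hilbert–Samuel theorem, and Biswas–Cai [BiC] constructed concave transforms for sup norms.
- Let $\mu_F$ be the essential minimum of the stable Faltings height of elliptic curves, normalized as in [BMR]. That paper proves $-0.748629\le\mu_F\le-0.748622$. Burgos Gil, Menares, Qu and Sombra [BMQS], extending work of Ballaÿ [Bal], proved that $\mu_F$ is the supremum of the lower bounds given by small sections.

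To my knowledge, no rate of convergence and no formula for any part of the limit measure have been proved before.

### 1.3 New results

Let $c$ run over the cusps of all the $X(\Gamma_\sigma)$, with widths $w_c$, so that $\sum w_c=\delta$. List the numbers $l/w_c$, for integers $l\ge1$, with multiplicity:
$$m_1\le m_2\le\cdots.$$
These are the exponents of $q=e^{2\pi i\tau}$ available to a cusp form. In level one, $m_r=r$.

In general $\lceil m_r\rceil=\lceil r/\delta\rceil$, and Riemann–Roch gives $\delta k-O(1)\le d_k\le\delta k$. Hence $m_r\le k$ for $r\le d_k$. Put
$$G_0(x)=6+6\log(x/12).$$

**Theorem 1.** *There is a continuous, concave, nondecreasing function $G:(0,1]\to\mathbb R$, independent of $\Gamma$ and of the model, with the following properties.*

1. *For every $\Gamma$, all $k\ge2$ and all $1\le r\le d_k$,*
$$\lambda_{k,\,d_k+1-r}=k\,G(m_r/k)+O(\log k).$$
*The implied constant depends only on $\Gamma$ and the model.*
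2. *$G(x)=G_0(x)$ for $x\le3/\pi$, and $G(x)<G_0(x)$ for $x>3/\pi$.*
3. *$G(1)=12\mu_F$.*
4. *In level one, fix $x_1<3/\pi$. For all large $k$ and all $1\le m\le x_1k$,*
$$\left|\frac{\mu_{k,k+1-m}}{T_m}-1\right|<10^{-6},\qquad\text{where } T_m^2=\frac{4\pi\,(12k-2)!}{m^{12k-1}}.$$

Stirling's formula gives
$$-\log T_m=kG_0(m/k)+\tfrac34\log k-\tfrac12\log m+O(1).\tag{1.1}$$
So the error term in (1) cannot be replaced by $o(\log k)$. Parts (1) and (3) show that the shortest nonzero integral cusp form has norm $e^{-12k\mu_F}k^{O(1)}$ at every level.

**Corollary 2.** *The limit measure is $\nu=G_*(dx)$ for every $\Gamma$. It has the following properties.*

1. *The Wasserstein distance satisfies $W_1(\nu_k,\nu)=O(\log k/k)$. In level one this is the exact order.*
2. *For $t\le6-6\log4\pi=-9.186\ldots$,*
$$\nu((-\infty,t])=12\,e^{t/6-1}.$$
*This describes a proportion $3/\pi=0.9549\ldots$ of the mass.*
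3. *The support of $\nu$ is exactly $(-\infty,12\mu_F]$, where $12\mu_F=-8.983\ldots$. On $(-\infty,12\mu_F)$ the measure has a nondecreasing density.*

We do not obtain a closed formula for $G$ on $(3/\pi,1]$. By Theorem 1(3), such a formula would include one for $\mu_F$.

For the last result, let $\mathscr X$ be a projective arithmetic variety with smooth generic fibre $X$ of dimension $d\ge1$. Let $\mathscr L$ be a line bundle that is big on $X$. Let $D$ be an effective divisor on $X$, with canonical section $s_D$ and a smooth metric such that $|s_D|\le1$.

Give $\mathscr L$ a metric $|\cdot|_0e^{\varphi}$, where $|\cdot|_0$ is smooth, $\varphi$ is continuous on $(X\setminus D)(\mathbb C)$, and
$$\varphi\le\varepsilon\log(1/|s_D|)+C_\varepsilon\quad\text{for every }\varepsilon>0.\tag{1.2}$$
Logarithmically singular metrics satisfy (1.2). Let $dV$ be a continuous positive volume form of finite mass on $(X\setminus D)(\mathbb C)$.

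**Theorem 3.** *Form the measures $\nu_k$ from the lattices $H^0(\mathscr X,\mathscr L^k)\cap H^0(X,\mathscr L^k(-D))$ with their $L^2(dV)$ norms. Then $\nu_k$ converges weakly to a probability measure. The limit is independent of $dV$, and its support is bounded above.*

### 1.4 Method and credit

The construction of $G$ by superadditivity follows [BC]. It bounds the minima on one side only. The main new ingredient is Theorem 4 below, which converts one small form of very large degree into many small forms of a prescribed degree.

Its proof uses Sylvester's apolarity and Hankel determinants in the manner of Pólya. Rounding down multiplicities is an idea from Kawamata–Viehweg theory. Smith [Sm] previously combined potential theory with lattice duality to construct integer polynomials. Bounding a Petersson norm by a leading Fourier coefficient appears in [CGS]. An analogue of Theorem 1(4) for integer polynomials in $L^2(0,1)$ is studied in [Ban2].

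## 2. Extracting roots of integral binary forms

Let $V_n$ be the lattice of integral binary forms of degree $n$, with $V_{-1}=0$. Represent points of $\mathbb P^1(\mathbb C)$ by unit vectors in $\mathbb C^2$, and put
$$|f|(z)=|f(z_0,z_1)|,\qquad [z,w]=|z_0w_1-z_1w_0|.$$
The chordal distance $[z,w]$ is the Euclidean distance on a sphere of diameter $1$ in $\mathbb R^3$.

For $f\ne0$ write $|f|(z)=M(f)\prod_\alpha[z,\alpha]$, where $\alpha$ runs over the zeros with multiplicity. Thus $M(f)$ is the product of the Euclidean norms of the linear factors of $f$. If $f$ is integral, its first nonzero coefficient shows that $M(f)\ge1$.

In this section $c$ and $C$ denote positive absolute constants.

**Theorem 4.** *Let $N,k,n\ge1$ and $0<\rho\le1/(2k)$. Let $P=F^NR\neq0$ have degree $Nk$, where $F$ and $R$ are integral forms. Assume that $\deg R=Nn$ and that every zero of $R$ has multiplicity at most $N$. Then $FV_n$ contains $n+1$ linearly independent forms $f$ satisfying*
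$$|f|(z)\le Ck^3\rho^{-8}\max_{[\zeta,z]=\rho}|P|(\zeta)^{1/N}\qquad\text{for all }z.$$

**Proof.** Put $\varepsilon=\rho^2$ and $L=\log(1/\varepsilon)$. Define
$$K(z,w)=\tfrac12\log(\varepsilon^2+[z,w]^2),\qquad U_f(z)=\log M(f)+\sum_{f(\alpha)=0}K(z,\alpha).$$
Then $\log|f|\le U_f$. Set $v=U_R/(Nn)$. We can write $v=b+\int K(\cdot,\alpha)\,d\omega(\alpha)$, where $b=\log M(R)/(Nn)$ and $\omega$ is a probability measure.

**Step 1: arithmetic positivity.** We claim that every nonzero integral form $Q$, with zeros $\beta_1,\dots,\beta_r$, satisfies
$$\log M(Q)+\sum_jv(\beta_j)\ge-rL/n.\tag{2.1}$$

Consider the pairing
$$\langle f,Q\rangle=\deg f\cdot\log M(Q)+\sum_jU_f(\beta_j).$$
It is symmetric, and additive under products in each argument. It is nonnegative when one argument is a nonzero integer. For coprime integral forms, $\langle f,Q\rangle\ge\log|\operatorname{Res}(f,Q)|\ge0$. For irreducible $Q$ of degree $r$,
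$$\langle Q,Q\rangle\ge2\log M(Q)+\log|\operatorname{disc}Q|-rL\ge-rL.$$
Now factor $R$ and a general $Q$ into irreducibles. The multiplicities in $R$ are at most $N$, so $\langle R,Q\rangle\ge-NL\deg Q$. This is (2.1).

Taking $Q=R$ in (2.1) gives
$$I:=2b+\iint K\,d\omega\,d\omega\ge-L/n.\tag{2.2}$$

**Step 2: a Vandermonde bound.** We claim that for $1\le r\le n$ and any points $z_1,\dots,z_r$,
$$\prod_{i\ne j}[z_i,z_j]\prod_ie^{-2(r-1)v(z_i)}\le\varepsilon^{-2r}.\tag{2.3}$$

Gaussian kernels on $\mathbb R^3$ are positive definite, and
$$\log(1+t/\varepsilon^2)=\int_0^\infty(1-e^{-st})e^{-s\varepsilon^2}\,\frac{ds}s .$$
Hence $\iint K\,d\sigma\,d\sigma\le0$ for every real measure $\sigma$ of total mass zero. Apply this to $\sigma=\sum\delta_{z_i}-r\omega$ and use (2.2):
$$\sum_{i\ne j}\log[z_i,z_j]-2r\sum_iv(z_i)\le rL-r^2I\le2rL .$$
Multiplying by $(r-1)/r$ and using $\log[z_i,z_j]\le0$ gives (2.3).

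**Step 3: peak forms.** Let $0\le p\le n$, and let $\beta_1,\dots,\beta_r$ be any points. We claim that there is a complex form $h$ of degree $p$ with
$$|h|\le e^{pv}\ \text{ everywhere},\qquad \prod_j|h|(\beta_j)\ge\Big(\frac{c\varepsilon}{nr}\Big)^r\prod_je^{pv(\beta_j)}.\tag{2.4}$$

We use the one-dimensional Ohsawa–Takegoshi theorem [OT]: if $\psi$ is subharmonic on $\mathbb C$ and $\psi(0)>-\infty$, there is an entire function $h$ with
$$h(0)=e^{\psi(0)},\qquad\int_{\mathbb C}|h|^2e^{-2\psi}(1+|z|^2)^{-2}\,dA\le C.$$

Move $\beta_j$ to $0$ by a unitary change of coordinates, and take $\psi=pv+\frac p2\log(1+|z|^2)$. This function is subharmonic, because each $K(z,\alpha)+\frac12\log(1+|z|^2)$ is the logarithm of the norm of a holomorphic vector. Also $\psi=p\log|z|+O(1)$ at infinity, so the integral bound forces $h$ to be a polynomial of degree at most $p$.

We obtain a form $h_j$ of degree $p$ such that $|h_j|e^{-pv}$ equals $1$ at $\beta_j$ and has $L^2$ norm at most $C$ on the sphere. The function $pv$ is $n/(2\varepsilon)$-Lipschitz. The mean value inequality on discs of radius $\varepsilon/n$ therefore gives $|h_j|e^{-pv}\le Cn/\varepsilon$ everywhere.

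Put $h=\frac{c\varepsilon}{nr}\sum_j\xi_jh_j$ with $|\xi_j|=1$. The first inequality in (2.4) holds if $c$ is small. By Jensen's formula, the average of $\log|h|(\beta_j)$ over the $\xi$'s is at least $\log\frac{c\varepsilon}{nr}+pv(\beta_j)$. Summing over $j$ shows that some choice of the $\xi$'s gives the second inequality.

**Step 4: the dual lattice has no short vector.** Give $V_n\otimes\mathbb C$ the norm $\sup|f|e^{-nv}$. Let $\ell:V_n\to\mathbb Z$ be a nonzero linear form, with dual norm $\eta$. We claim that
$$\eta\ge c\varepsilon^4/n.\tag{2.5}$$

Let $Q$ be a primitive integral form of least degree $r$ such that $\ell(QV_{n-r})=0$. Counting dimensions gives $1\le r\le\lfloor n/2\rfloor+1\le n$. Put $p=n-2r+2$, so that $0\le p\le n$. Let $u_1,\dots,u_r$ be the monomials of degree $r-1$. For a complex form $h$ of degree $p$, put
$$H(h)=\det\big(\ell(hu_iu_j)\big)_{i,j}.$$

By Gauss's lemma, $W=V_{p+r-1}/QV_{p-1}$ is free of rank $r$. The pairing $V_{r-1}\times W\to\mathbb Z$ given by $(f,g)\mapsto\ell(fg)$ is well defined. It is nondegenerate by the minimality of $r$, so its determinant is a nonzero integer.

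Multiplication by $h$, from $V_{r-1}\otimes\mathbb C$ to $W\otimes\mathbb C$, has determinant $\pm\operatorname{Res}(Q,h)$ by Sylvester's formula. Consequently
$$|H(h)|\ge|\operatorname{Res}(Q,h)|=M(Q)^p\prod_j|h|(\beta_j),$$
where the $\beta_j$ are the zeros of $Q$. Choose $h$ as in (2.4). Then (2.1) and $p\le n$ give
$$|H(h)|\ge\big(c\varepsilon^2/(nr)\big)^r.\tag{2.6}$$

On the other hand, by Hahn–Banach we can write $\ell(f)=\int fe^{-nv}d\sigma$, for a complex measure $\sigma$ of total variation $\eta$ on the unit sphere of $\mathbb C^2$. Expanding the determinant gives
$$H(h)=\frac1{r!}\int\det\big(u_i(z_j)\big)^2\prod_jh(z_j)e^{-nv(z_j)}\,d\sigma(z_1)\cdots d\sigma(z_r).$$
Here $|\det(u_i(z_j))|^2=\prod_{i\ne j}[z_i,z_j]$ and $|h|e^{-nv}\le e^{-2(r-1)v}$. By (2.3),
$$|H(h)|\le(\eta\varepsilon^{-2})^r/r!\le\big(e\eta/(r\varepsilon^2)\big)^r.$$
Comparing with (2.6) proves (2.5).

**Step 5: conclusion.** Since $v$ is invariant under complex conjugation, the real and complex dual norms of $\ell$ agree.

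For a rank-$s$ lattice in a real normed space, the last minimum times the first minimum of the dual lattice is at most $s^{3/2}$. This is Banaszczyk's transference theorem [Ban1] combined with John's theorem. By (2.5), $V_n$ therefore contains $n+1$ independent forms $g$ with $|g|\le Cn^3\varepsilon^{-4}e^{U_R/N}$. The forms $f=Fg$ satisfy
$$|f|\le Ck^3\rho^{-8}e^{U_P/N}.$$

It remains to bound $U_P$. Put $t=[z,\alpha]$. By Jensen's formula, the mean of $\log[\zeta,\alpha]$ over the circle $[\zeta,z]=\rho$ is
$$\log\max\big(\rho\sqrt{1-t^2},\ t\sqrt{1-\rho^2}\big)\ \ge\ \log\max(\rho,t)-\rho^2\ \ge\ K(z,\alpha)-2\rho^2 .$$
Thus $U_P(z)\le\max_{[\zeta,z]=\rho}\log|P|(\zeta)+2Nk\rho^2$. Since $k\rho^2\le1$, the theorem follows. ∎

## 3. The function $G$

From now on, constants may depend on $\Gamma$ and the model. We use the comparison
$$c\|f\|_2\le\|f\|_\infty\le Ck^{3/4}\|f\|_2\qquad(f\in\mathscr S_k\otimes\mathbb C)\tag{3.1}$$
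from [P, Proposition 3.2], which rests on [AMM].

Let $A_\Gamma(k,r)$ be minus the logarithm of the $(d_k+1-r)$-th minimum of $(\mathscr S_k,\|\cdot\|_\infty)$. In level one we write $A(k,r)$. By (3.1), it suffices to prove Theorem 1(1) for $A_\Gamma(k,r)$. We may also assume that $k$ is large.

The *conjugates* of a form $f$ are the $\delta$ functions $f^\sigma|_{12k}\gamma$, with $\gamma\in\Gamma_\sigma\backslash\Gamma(1)$. Let $\operatorname{ord}f$ be the least exponent of $q$ occurring in any conjugate.

If $f\in\mathscr S_k$, the $l$-th elementary symmetric function of its conjugates lies in $\mathscr S_{lk}(1)$. Indeed, it vanishes at the cusp, and its quotient by $\Delta^{lk}$ lies in $\mathbb Z[j]\cap j^{lk}\mathbb Z[1/j]$.

**Lemma 5.** *If $0\ne f\in\mathscr S_k$ and $m=\operatorname{ord}f$, then $\|f\|_\infty\ge\delta^{-1}e^{-kG_0(m/k)}$.*

**Proof.** The function
$$\Phi(y)=e^{-2\pi my}(4\pi y)^{6k}\tag{3.2}$$
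has maximum $e^{-kG_0(m/k)}$, attained at $y_0=3k/(\pi m)$. In level one, the leading coefficient of $f$ is a nonzero integer. Cauchy's inequality on $y=y_0$ then proves the lemma.

In general, suppose that exactly $l$ conjugates have order $m$. The $l$-th elementary symmetric function of all the conjugates then has order $lm$, and its sup norm is at most $(\delta\|f\|_\infty)^l$. Apply the level-one case to it. ∎

In level one, any $k+1-m$ independent cusp forms include one of order at most $m$. Hence
$$A(k,m)\le kG_0(m/k).\tag{3.3}$$

A space of level-one forms of dimension $i$ contains forms of exactly $i$ different orders. The product of spaces of dimensions $i$ and $i'$ therefore has dimension at least $i+i'-1$. Since the sup norm is submultiplicative,
$$A(k+k',m+m')\ge A(k,m)+A(k',m').$$
By Fekete's lemma we may define
$$G(m/k)=\lim_{N\to\infty}\frac{A(Nk,Nm)}{Nk}=\sup_N\frac{A(Nk,Nm)}{Nk}.$$

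This function is concave and nondecreasing on $\mathbb Q\cap(0,1]$. It is therefore Lipschitz away from $0$, and it extends continuously to $(0,1]$. We have $G\le G_0$ and
$$A(k,m)\le kG(m/k).\tag{3.4}$$

## 4. Level one

### 4.1 The range below $3/\pi$

We prove Theorem 1(4). Fix $x_1<x_2<3/\pi$.

For $1\le l\le k$, let $g_l$ be the complex cusp form $q^l+O(q^{l+1})$ of weight $12k$ with least $L^2$ norm, and put $t_l=\|g_l\|_2$. The $g_l$ have real coefficients and are pairwise orthogonal.

Put $s=12k-1$, and let $f$ run over an orthonormal basis of the cusp forms. Petersson's formula [IK, Chapter 14] reads
$$B_{mn}:=T_mT_n\sum_fa_m(f)\overline{a_n(f)}=\delta_{mn}+2\pi\sum_{c\ge1}\frac{S(m,n;c)}c\,J_s\Big(\frac{4\pi\sqrt{mn}}c\Big).$$
Kapteyn's inequality [W, §8.7] says that for $0\le z\le1$,
$$|J_s(sz)|\le\kappa(z)^s,\qquad\kappa(z)=\frac{ze^{\sqrt{1-z^2}}}{1+\sqrt{1-z^2}}.$$
The function $\kappa$ is strictly increasing, with $\kappa(1)=1$ and $\kappa(z)\le ez/2$.

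For $m,n\le x_2k$ and $k$ large, we have $4\pi\sqrt{mn}/s\le z_0$ for a fixed $z_0<1$. Using $|S(m,n;c)|\le c$, we get
$$|B_{mn}-\delta_{mn}|\le2\pi\Big(\kappa(z_0)^s+\sum_{c\ge2}\Big(\frac e{2c}\Big)^s\Big),$$
which is exponentially small in $k$.

The matrix $B^{(l)}=(B_{mn})_{m,n\le l}$ is the Gram matrix of the functionals $T_ma_m$ for $m\le l$. Hence $t_l^2=T_l^2\,((B^{(l)})^{-1})_{ll}$, and so
$$t_l=(1+o(1))\,T_l\quad\text{uniformly for }l\le x_2k.\tag{4.1}$$

Next we show that
$$t_l\le k^Ce^{-kG_0(x_2)}\quad\text{for }l>x_2k.\tag{4.2}$$
On the standard fundamental domain $\mathcal F$ we have $|q|\le e^{-\pi\sqrt3}$. Therefore
$$\|\Delta\|_\infty\le\Big(\frac{12}e\Big)^6\prod_{n\ge1}(1+e^{-\pi\sqrt3\,n})^{24}<1.12\Big(\frac{12}e\Big)^6<\Big(\frac{4\pi}e\Big)^6=e^{-G_0(3/\pi)}<e^{-G_0(x_2)}.$$

Put $p=k-l$, $k'=\lfloor p/(1-x_2)\rfloor$ and $l'=k'-p$. Then $k'\le k$ and $x_2k'-1\le l'\le x_2k'$.

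If $k'$ is large, multiply the minimizer of weight $12k'$ and order $l'$ by $\Delta^{k-k'}$. The product is $q^l+\cdots$, and (4.1), (1.1) and the bound on $\|\Delta\|_\infty$ give (4.2). If $k'$ is bounded, so is $p$, and we use $\Delta^{k-p-1}\cdot\Delta E_4^{3p}$ instead.

Now let $m\le x_1k$. Among $k+1-m$ independent integral forms, one has order $l\le m$, and hence norm at least $t_l$. Since $T_l$ decreases with $l$, this gives
$$\mu_{k,k+1-m}\ge(1-o(1))T_m.$$

Conversely, start from the integral forms $\Delta^lE_4^{3(k-l)}$ and subtract integer multiples of those of higher order. This produces integral forms
$$g_l+\sum_{i>l}c_{li}g_i,\qquad|c_{li}|\le\tfrac12\qquad(m\le l\le k).$$
They are independent, and their squared norms are at most $t_l^2+\frac14\sum_{i>l}t_i^2$.

By (4.2) and (1.1), the indices above $x_2k$ contribute $o(T_m^2)$. For $i+1\le x_2k$ we have $T_{i+1}^2/T_i^2\le e^{-s/(i+1)}\le e^{-4\pi}$. Thus
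$$\mu_{k,k+1-m}^2\le\Big(1+\frac1{4(e^{4\pi}-1)}+o(1)\Big)T_m^2.$$
Since $1/(4(e^{4\pi}-1))<10^{-6}$, Theorem 1(4) follows.

Together with (1.1) and (3.1), this shows that $G=G_0$ on $(0,3/\pi]$. It also proves Theorem 1(1) in level one for $m\le k/2$.

### 4.2 The range $m\ge k/2$

By (3.4), it suffices to show that $A(k,m)\ge kG(m/k)-O(\log k)$.

Identify integral modular forms of weight $12k$ with integral binary forms of degree $k$ in $(E_4^3,\Delta)$. In the notation of §2, $|f|_{\rm Pet}=|f|e^{k\phi}$, where
$$\phi=6\log(4\pi y)+\tfrac12\log(|E_4|^6+|\Delta|^2).$$
This function is smooth in $\tau$, and $j$ has ramification indices at most $3$. So $\phi$ is locally Hölder of exponent $1/3$ on the $j$-plane.

Let $\Omega$ be the compact set $j(\mathcal F\cap\{y\le4\})$. If $\operatorname{ord}f\ge k/4$, then $|f|_{\rm Pet}$ attains its maximum on $\Omega$. Indeed, for $y\ge4$ the maximum principle gives $|f(\tau)|\le e^{-\pi k(y-4)/2}\max_{y=4}|f|$, and $y^6e^{-\pi y/2}$ is decreasing there.

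Fix $k$ large and $m\ge k/2$. Since $G(m/k)\ge G_0(1/2)$, we have $A(Nk,Nm)>NkG_0(1/3)$ for all large $N$. Put $s=N(k-m)$. Choose independent forms $P_0,\dots,P_s\in\mathscr S_{Nk}(1)$ of sup norm at most $e^{-A(Nk,Nm)}$. By Lemma 5, each has order greater than $Nk/3$.

After division by their greatest common divisor, the $P_i$ have degree at least $s$ and no common zero. By Bertini's theorem, a general linear combination of the quotients is squarefree. Its discriminant is then a nonzero polynomial of degree less than $2Nk$ in the coefficients of the combination.

So there are integers $0\le c_i\le2Nk$ such that $P=\sum c_iP_i$ is nonzero and has at least $s$ distinct zeros. (If the quotients have degree at most one, take $P=P_0$.) This form satisfies
$$\operatorname{ord}P>Nk/3,\qquad\|P\|_\infty\le(2Nk)^2e^{-A(Nk,Nm)}.$$

Write $P=F^NR$, where a primitive irreducible factor of multiplicity $a$ in $P$ has multiplicity $\lceil a/N\rceil-1$ in $F$. Every zero of $P$ is then a zero of $R$, of multiplicity between $1$ and $N$. Hence $\deg R=Nn$ with $n\ge\max(1,k-m)$. Also $\operatorname{ord}F\ge k/3-1\ge k/4$.

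Apply Theorem 4 with $\rho=k^{-3}$. It gives at least $k-m+1$ independent integral cusp forms $f$ divisible by $F$. Their sup norms are attained on $\Omega$. For $z\in\Omega$ and $[\zeta,z]=\rho$ we have $k|\phi(z)-\phi(\zeta)|\le C$. Therefore $\|f\|_\infty\le Ck^{27}\|P\|_\infty^{1/N}$, and
$$A(k,m)\ge\frac{A(Nk,Nm)-2\log(2Nk)}N-27\log k-C.$$
Letting $N\to\infty$ completes the proof of Theorem 1(1) in level one.

### 4.3 The threshold $3/\pi$ is sharp

Suppose that $G(x)=G_0(x)$ for some $x>3/\pi$. Apply the level-one result with $m=\lfloor xk\rfloor$. It gives nonzero integral forms $f_k$, of order $l_k\le xk$, with
$$\|f_k\|_\infty\le e^{-kG_0(x)+o(k)}.$$
Lemma 5 forces $l_k/k\to x$.

The functions $u_k=\frac1k\log|f_k/q^{l_k}|$ are subharmonic in $|q|<1$, and $u_k(0)\ge0$. Put $y_0=3/(\pi x)$, so that $y_0<1$. The norm bound gives $u_k\le o(1)$ on the circle $|q|=e^{-2\pi y_0}$, and hence inside it. By the mean value inequality, $u_k\to0$ in $L^1$ on that disc.

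Since $y_0<1$, it follows that
$$\tfrac1k\log|f_k|_{\rm Pet}\to6\log(4\pi y)-2\pi xy$$
in $L^1$ near $\tau=i$. The left side is invariant under $\tau\mapsto-1/\tau$, so the limit is too. On the imaginary axis this says that $12\log y=2\pi x(y-1/y)$ for all $y$ near $1$, which is false. This completes the proof of Theorem 1(2).

### 4.4 The endpoint

The strong duality theorem of [BMQS] concerns continuous, conjugation-invariant functions $g$ on $\mathbb C$ with $g(z)=(1+o(1))\log|z|$ at infinity. It states that the essential minimum of the associated height equals
$$\sup\ \inf_{z\in\mathbb C}\Big(g(z)-\sum_ia_i\log|P_i(z)|\Big).\tag{4.3}$$
The supremum is over finite families of real numbers $a_i\ge0$ and nonzero polynomials $P_i\in\mathbb Z[z]$.

Take $g(j(\tau))=-\log|\Delta|_{\rm Pet}(\tau)$. The associated height is $12$ times the Faltings height [BMR], so (4.3) equals $12\mu_F$.

We have $g(z)=\log|z|-6\log\log|z|+O(1)$ at infinity. A finite infimum in (4.3) therefore requires $\sum a_i\deg P_i<1$. In that case we can increase the $a_i$ to nearby rationals while lowering the infimum by arbitrarily little.

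Thus (4.3) is the supremum of $-\frac1k\log\|P(j)\Delta^k\|_\infty$ over all $k$ and all nonzero $P\in\mathbb Z[z]$ of degree less than $k$. This is $\sup_kA(k,k)/k=G(1)$, which proves Theorem 1(3).

## 5. Arbitrary level

We have $G'(x)=6/x$ below $3/\pi$. By concavity, the slopes of $G$ above $3/\pi$ are at most $2\pi$. Hence
$$|G(x)-G(x')|\le2\pi\,|\log(x/x')|.\tag{5.1}$$

Choose $C_1$ such that $|E_4^3|$ and $|\Delta/q|$ are at most $e^{C_1|q|}$ on $\mathcal F$. Then choose $c_0>0$ with $(e\pi c_0/3)^6e^{C_1}\le1$. Write $m=m_r$.

**Case 1: $m\ge c_0k/\log k$.** Fix $a$ and forms $b_1,\dots,b_\delta\in\mathscr S_a$ such that the $b_s/\Delta^a$ are a basis of $\mathcal K$ over $\mathbb Q(j)$. Consider the maps
$$\mathscr S_{k-a}(1)^\delta\to\mathscr S_k,\quad(P_s)\mapsto\sum_sP_sb_s,$$
$$\mathscr S_k\to\mathscr S_{k+a}(1)^\delta,\quad f\mapsto(\operatorname{Tr}(fb_s))_s,$$
where $\operatorname{Tr}$ is the sum of the conjugates. Both are injective, the second because the trace form is nondegenerate. Give the direct sums the maximum of the sup norms. Both maps then have operator norm bounded independently of $k$.

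The $i$-th minimum of such a direct sum is the $\lceil i/\delta\rceil$-th minimum of one summand. For $i=d_k+1-r$ we have $\lceil i/\delta\rceil=k-m+O(1)$. Therefore
$$A(k-a,m')-O(1)\le A_\Gamma(k,r)\le A(k+a,m'')+O(1),$$
where $m'$ and $m''$ are admissible indices equal to $m+O(1)$. By the level-one result and (5.1), both sides equal
$$kG(m/k)+O(k/m+\log k)=kG(m/k)+O(\log k).$$

**Case 2: $m<c_0k/\log k$.** Here $G(m/k)=G_0(m/k)$ for large $k$.

The condition $\operatorname{ord}f>m$ requires at least $r$ Fourier coefficients to vanish. By Riemann–Roch these conditions are independent, because $m\le k/2$ and $k$ is large. So any $d_k+1-r$ independent cusp forms include one of order at most $m$. Lemma 5 gives
$$A_\Gamma(k,r)\le kG_0(m/k)+\log\delta.$$

For the reverse inequality, let $S_k(m)\subseteq\mathscr S_k\otimes\mathbb Q$ be the space of forms of order at least $m$. It is defined by vanishing along the divisor $\sum_c\lceil mw_c\rceil\,c$. This divisor is rational, since the widths are the ramification indices of $j$. At most $r-1$ of the exponents are less than $m$, so $\dim S_k(m)\ge d_k+1-r$.

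Write $m=l+\theta$ with $l\in\mathbb Z_{\ge0}$ and $0<\theta\le1$. Only finitely many $\theta$ occur, and $S_k(m)=\Delta^lS_{k-l}(\theta)$. The module $\bigoplus_kS_k(\theta)$ is finitely generated over $\mathbb Q[E_4^3,\Delta]$, because it consists of the twisted sections of a vector bundle on $\mathbb P^1_{\mathbb Q}$.

Hence, for a fixed large $a$, the space $S_k(m)$ is spanned by the integral forms
$$f=b\,\Delta^{l'}E_4^{3(k-a-l')}\qquad(l\le l'\le k-a),$$
where $b$ runs over a fixed finite subset of $\mathscr S_a\cap S_a(\theta)$. On $\mathcal F$, every conjugate of such an $f$ has pointwise Petersson norm at most
$$C\,\Phi(y)\exp(C_1ke^{-2\pi y}),$$
with $\Phi$ as in (3.2).

If $y\ge\log k$, the exponential factor is bounded. If $y\le\log k$, then $y_0\ge3\log k/(\pi c_0)$ gives
$$\Phi(y)\le(ey/y_0)^{6k}\Phi(y_0)\le e^{-C_1k}\Phi(y_0).$$
Together these bounds give $\|f\|_\infty\le C\Phi(y_0)=Ce^{-kG_0(m/k)}$. Therefore $A_\Gamma(k,r)\ge kG_0(m/k)-O(1)$.

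This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

The quantile function of $\nu_k$ is $Q_k(u)=\lambda_{k,d_k+1-r}/k$, where $r=\lceil ud_k\rceil$. We have $m_r=ku+O(1)$ and $m_r\ge m_1>0$. By Theorem 1(1) and (5.1),
$$|Q_k(u)-G(u)|\ll\frac{\log k}k+\log\Big(1+\frac1{ku}\Big).$$
Integrating gives $W_1(\nu_k,\nu)=\int_0^1|Q_k-G|\,du\ll\log k/k$.

In level one, Theorem 1(4) and (1.1) give $Q_k(u)-G(u)\ge(\frac14\log k-O(1))/k$ for $u\le1/2$. So the order is exact.

Finally, $G$ is continuous, concave and nondecreasing, with range $(-\infty,12\mu_F]$. On $(-\infty,12\mu_F)$ the distribution function of $\nu$ is therefore the inverse of $G$, which is convex. This proves (3). Since $G_0(3/\pi)=6-6\log4\pi<12\mu_F$, inverting $G_0$ proves (2). ∎

## 6. Proof of Theorem 3

In this section $\mathscr S_k$ denotes the lattice of Theorem 3, and $d_k$ its rank. By (1.2), the sup norm is finite on $\mathscr S_k$. Let $\lambda_{k,i}$ and $\lambda^\infty_{k,i}$ be minus the logarithms of the minima for the $L^2$ norm and the sup norm respectively.

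Fix an open set $U\Subset(X\setminus D)(\mathbb C)$ meeting every component. For $0\le l\le k$ and any section $t$ of $\mathscr L^k(-lD)$, the smooth metrics satisfy the Bernstein–Walsh inequality
$$\sup_{X(\mathbb C)}|t|_0\le C^k\sup_U|t|_0.\tag{6.1}$$
Indeed, $\frac1k\log|t|_0$ is $\omega$-plurisubharmonic for a fixed Kähler form $\omega$. On each component, the $\omega$-plurisubharmonic functions with supremum $0$ form a compact subset of $L^1$, and this gives (6.1).

**Sup norms.** We use [BC, Theorem 1.11]. It applies to a graded linear series containing an ample series, with a multiplicative filtration that is pointwise bounded below and linearly bounded above. It states that the empirical measures of the jumping numbers divided by $k$ converge weakly to a probability measure. The limit is the image of normalized Lebesgue measure on the Okounkov body under the concave transform.

Let $E=H^0(X,\mathcal O_X)$. Since $\mathscr L$ is big on $X$, the series $E\oplus\bigoplus_{k\ge1}\mathscr S_k\otimes\mathbb Q$ contains an ample series. Filter it by the $E$-spans of the sets $\{f\in\mathscr S_k:\|f\|_\infty\le e^{-t}\}$. This filtration is multiplicative and pointwise bounded below.

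It is also linearly bounded above. Indeed, (6.1) gives $\|f\|_\infty\ge C^{-k}\sup|f|_0$. For a smooth metric, nonzero integral sections have sup norm at least $C^{-k}$ ([Ch, Lemma 4.1.7]; see also [BC, §2]).

The order $H^0(\mathscr X,\mathcal O)$ of $E$ acts on every $\mathscr S_k$. Multiplying by a fixed basis of this order shows that the jumping numbers, each repeated $[E:\mathbb Q]$ times, equal the $\lambda^\infty_{k,i}$ up to $O(1)$. Thus the sup-norm measures converge to a probability measure $\nu$ with support bounded above. It does not depend on $dV$.

**Passage to $L^2$ norms.** Since $dV$ has finite mass,
$$\lambda_{k,i}\ge\lambda^\infty_{k,i}-O(1).\tag{6.2}$$

For the reverse comparison, fix a nonzero $b\in\mathscr S_a$ and $0<\varepsilon<1$. Put $l=\lceil\varepsilon k\rceil$ and $k'=k+al$. For $0\neq f\in\mathscr S_k$, write
$$h=fb^l=s_D^{\,l}\,t\in\mathscr S_{k'}.$$

By (1.2), the function $W=|s_D|^{\varepsilon/(1+a)}e^\varphi$ tends to $0$ along $D$. Since $l\ge\varepsilon k'/(1+a)$, inequality (6.1) gives
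$$|h|\le|t|_0W^{k'}\le(CW)^{k'}\|h\|_\infty.$$
So $|h|$ attains its maximum on $\{W\ge1/C\}$. This is a compact subset of $(X\setminus D)(\mathbb C)$ that does not depend on $k$ or $f$.

Near this set the metric is uniformly continuous and $dV$ is bounded below. The mean value inequality on small balls gives, uniformly in $f$,
$$\|h\|_\infty\le e^{o(k)}\|h\|_2\le e^{o(k)}\|b\|_\infty^l\|f\|_2.$$
Multiplication by $b^l$ is injective, so
$$\lambda^\infty_{k',i}\ge\lambda_{k,i}-\varepsilon k\log\|b\|_\infty-o(k)\qquad(1\le i\le d_k).\tag{6.3}$$

We have $k'/k\to1+a\varepsilon$ and $d_{k'}/d_k\to(1+a\varepsilon)^d$. Let $k\to\infty$ and then $\varepsilon\to0$. From (6.3) and (6.2) we obtain, for every real $x$,
$$\limsup_k\nu_k([x,\infty))\le\nu([x,\infty)),\qquad\liminf_k\nu_k((x,\infty))\ge\nu((x,\infty)).$$
Hence $\nu_k\to\nu$ weakly. ∎
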